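# The Price of Safe Extrapolation Beyond the Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

A design level computed from $n$ observations is *safe* if a future observation exceeds it with probability at most $p$, the probability being taken over the sample as well. We determine how far a safe level must lie above the true quantile, on average, when $p\le 1/n$. For regularly varying tails with a given second-order tolerance, we find this price with its exact constant whenever $\log(1/p)=o(n)$. The lower bound holds for all estimators. It is attained by a kernel Hill estimator that is safe at every sample size. For a tolerance of order $t^{-\beta}$, the price scales in $n$ as $n^{-\beta/(\beta+1)}$, whereas designs based on confidence bounds pay the classical $n^{-\beta/(2\beta+1)}$. In the Hall class, a rescaled Hill estimator with a data-driven threshold attains the optimal order without knowing the tolerance. We also find the optimal order for light and bounded tails, where it undergoes a phase transition at a negative extreme value index.

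**Keywords:** Extreme value theory, Regular variation, Hill estimator, Prediction bounds, Change of measure

**MSC Classification:** 62G32, 62G15, 62G20, 60F10

## 1 Introduction

A flood defence or a solvency reserve must fail with probability at most $p$, where the return period $1/p$ is often far longer than the record $X_1,\dots,X_n$. Its level $\hat x$ is computed from that record. The probability that the system fails is therefore
$$
\mathbb P\big(X_0>\hat x(X_1,\dots,X_n)\big),
$$
where $X_0$ is a future observation. This accounts both for an unusually large event and for a misleading sample. The sample maximum makes it at most $1/(n+1)$. Smaller values require extrapolating the tail.

Gösgens, van Parys and Zwart (2026) protect this extrapolation by making it exponentially unlikely that the tail index is overestimated. For decay rates of order $k$, they prove that a rescaled Hill estimator is optimal among scale-invariant functions of the $k$ largest observations. This leaves open how to choose $k$ and the decay rate, whether other estimators do better, and what failure probability the resulting design has.

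We study the design problem directly. We find the smallest expected level that is compatible with failure probability $p$, over all functions of the whole sample, and we construct rules that attain it.

### 1.1 Background and preliminaries

Let $X_0,\dots,X_n$ be independent with distribution function $F$ on $[1,\infty)$. Let $X_{1,n}\ge\dots\ge X_{n,n}$ be the order statistics of $X_1,\dots,X_n$. Put
$$
U(t)=\inf\{x\ge1:F(x)\ge1-1/t\},\qquad \psi(t)=\log U(e^t),\qquad x_p=U(1/p).
$$
We realize $X_i=U(e^{E_i})$ with independent standard exponentials $E_i$. Asymptotic statements are along any sequence $p=p_n$ with
$$
np\le1,\qquad \ell:=\log(1/p)=o(n).
$$

**Definition 1.** A *rule* is a measurable function $\hat x$ of $X_1,\dots,X_n$ with values in $[1,\infty]$. It is *safe* at $U$ if $\mathbb P_U(X_0>\hat x)\le p$, and safe on a class if it is safe at each member. A sequence of rules is *eventually safe* at $U$ if it is safe at $U$ for all large $n$.

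Apart from a bound on the far tail, we leave the distribution unrestricted.

**Definition 2.** A *tolerance* is a continuous non-increasing function $A:[e^{\tau_0},\infty)\to(0,1)$, with $\tau_0>0$, that tends to zero and is regularly varying with index $-\beta\le0$. Write $a(t)=A(e^t)$. The class $\mathcal M_A$ consists of all $U$ such that $\psi$ is locally absolutely continuous on $[\tau_0,\infty)$ and, for some $\alpha>0$, a version of $b=\alpha\psi'-1$ satisfies $|b|\le a$ there. We call $U$ *interior of type $c$* if $\sup|b|/a<1$ and $b(t)/a(t)\to c$.

Here $\alpha$ is the tail index and $-\beta$ plays the role of the second-order parameter $\rho$. Pareto distributions are interior of type $0$.

**Definition 3.** For $s>0$ let $\|\hat x\|_s=(\mathbb E\hat x^s)^{1/s}$, and let $\|\hat x\|_0=\exp(\mathbb E\log\hat x)$. The *price* of $\hat x$ at $U$ is
$$
\pi_s(\hat x;U)=\alpha\log\big(\|\hat x\|_s/x_p\big).
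$$

The case $s=1$ measures the expected reserve. The case $s=0$ measures the expected height when the physical variable is $\log X$, whose tail is of exponential type. The price is non-decreasing in $s$. Throughout,
$$
r=\frac{\beta}{\beta+1},\qquad \nu=\frac s\alpha,\qquad\sigma=1+\nu .
$$

For a number $m$ of order statistics, put
$$
t_m=\log\frac nm,\quad L_m=\ell-t_m,\quad a_m=a(t_m),\quad J_m=\int_{t_m}^{\ell}a,\quad D_m=L_ma_m+\frac{L_m^2}m .
$$
Then $L_m\ge\log m$ and $J_m\le L_ma_m$. A sequence $m\to\infty$ is *admissible* if $L_m\ll m\ll n$. We use the uniform convergence theorem and Karamata's theorem for regularly varying functions (Bingham et al., 1987). The latter gives $J_m=O(a_m)$ when $\beta>0$.

Let $k=k_n$ be the least integer $m\ge3$ with $ma_m\ge L_m$. The ratio $ma_m/L_m$ increases in $m\geq 3$. It tends to $0$ for fixed $m$, and to $\infty$ when $m/n$ is a small constant. Hence $k$ is admissible, and for fixed $u>0$ and $m\sim uk$,
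$$
ka_k\sim L_k,\qquad L_m\sim L_k,\qquad a_m\sim u^\beta a_k. \tag{1}
$$

### 1.2 Main results

Theorem 2 shows that, among rules that are safe on $\mathcal M_A$, the least price at an interior distribution of type $c$ is asymptotic to
$$
\Pi_n=\frac{(1+c)^{1-r}(\sigma/r)^r}{1+r}\,L_ka_k+(1-c)J_k, \tag{2}
$$
where $(\sigma/r)^r=1$ if $r=0$. The lower bound holds at each such distribution separately. It assumes neither invariance nor a restriction to the largest observations. One rule attains it at all these distributions simultaneously, and that rule is safe for every $n$. The boundary case $\rho=0$ is included.

For $A(t)=Bt^{-\beta}$ with $\beta>0$, we have $L_k\sim\ell-(1-r)\log n\asymp\ell$, and
$$
k\sim(L_k/B)^{1-r}n^r,\qquad
\Pi_n\sim\frac{((1+c)B)^{1-r}(\sigma/r)^r}{1+r}\,L_k\Big(\frac{L_k}n\Big)^{\beta/(\beta+1)} .
$$
The exponent differs from the familiar $\beta/(2\beta+1)$ for a simple reason. Extrapolation produces a bias of order $L_ka_k$ and noise of order $L_k/\sqrt k$. The bias must be paid in full, but the noise averages out and only its square is paid.

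A design based on a confidence bound for $x_p$ loses this averaging. Proposition 1 shows that it pays at least a multiple of $\ell(\ell/n)^{\beta/(2\beta+1)}$. For $\beta=1$ and polynomially small $p$, the two prices are $n^{-1/2}$ and $n^{-1/3}$, up to logarithms. The choice of estimator matters much less: with the right threshold and calibration, the Hill estimator is within $6.2\%$ of (2) (Corollary 1).

Theorem 3 treats an unknown tolerance, with a guarantee that is pointwise in $U$. A fully data-driven rescaled Hill estimator is eventually safe on the whole Hall class, at a price of order $\ell(\ell/n)^r$. This order cannot be improved. Under regular variation alone, every eventually safe rule overshoots at some distribution by a power of $1/(np)$.

Theorem 4 allows an unknown extreme value index $\gamma$ of either sign, with $p=n^{-\kappa}$. It gives the optimal order, though not the constant, for $\gamma>-1/2$ apart from one critical value. Below that value, the averaging gain disappears.

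### 1.3 Related work

**Conservative estimation and design.** Our starting point is Gösgens, van Parys and Zwart (2026). We use their coupling approach and one of their concentration bounds. Henkes, van Parys and Zwart (2026) study failure probabilities taken jointly over the data and the future, on the logarithmic scale, for capital buffers in ruin models.

**Prediction beyond the sample.** The criterion of Definition 1 is classical. Gerrard and Tsanakas (2011) and Johnston (2025) calibrate levels in parametric models. Hall, Peng and Tajvidi (2002) analyse the coverage error of prediction intervals extrapolated from Pareto-type data, including the effect of misspecification. Dombry, Padoan and Rizzelli (2023) give asymptotic theory for Bayesian prediction over a threshold. Pasche, Lam and Engelke (2025) extend conformal prediction to $p<1/(n+1)$ by using a confidence bound for an extreme quantile, which is the strategy considered in Proposition 1. We are not aware of an earlier determination of the least expected level over a nonparametric tail class, even up to constants.

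**Optimal estimation of the tail index.** The rate $n^{-\beta/(2\beta+1)}$ is due to Hall and Welsh (1984). Classes like $\mathcal M_A$ appear in Drees (2001), Boucheron and Thomas (2015) and Sasaki and Wang (2022). The kernel that turns out to be optimal here was found for mean squared error by Csörgő, Deheuvels and Mason (1985). Matching a linear estimator with a hardest pair of distributions follows the ideas of Donoho and Liu (1991).

**Threshold selection.** Hall and Welsh (1985) and Drees and Kaufmann (1998) estimate second-order parameters in order to choose the threshold. Carpentier and Kim (2014) construct adaptive confidence intervals. Our pilot estimators are of the same kind, but they must fail with probability much smaller than $p$.

### 1.4 Organization of this paper

Section 2 constructs safe rules and bounds their price. Section 3 proves the matching lower bound. Section 4 treats an unknown tolerance, and Section 5 treats light and bounded tails. Appendix A contains the pilot estimates.

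## 2 Coupling and calibration

A *kernel* is a continuous non-increasing function $K:[0,1]\to[0,\infty)$ with integral one. Put
$$
\mu=\int_0^1K(u)u^\beta du,\qquad v=\int_0^1K^2,\qquad w_i=\int_{(i-1)/m}^{i/m}K .
$$
Then $\sum_{i\le m} w_i=1$, $iw_i\le1$, $w_i\le K(0)/m$ and $\sum w_i^2\le v/m$. For $1\le m<n$ and $z\ge0$, define
$$
H_m=\sum_{i=1}^mw_i\,i\log\frac{X_{i,n}}{X_{i+1,n}},\qquad \hat x(m,z)=X_{m+1,n}\,e^{zH_m},
$$
and let $\hat x(m,\infty)=\infty$. For $K\equiv1$, $H_m$ is the estimator of Hill (1975), and $\hat x(m,L_m)$ is that of Weissman (1978).

We choose $z$ by means of a pivot. Write $E_*=E_{m+1,n}$. On $\{E_*\ge\tau_0\}$ let
$$
S=\sum_{i=1}^mw_i\,i\int_{E_{i+1,n}}^{E_{i,n}}(1-a),\qquad R=\frac1S\int_{E_*}^{\max(E_0,E_*)}(1+a),
$$
and let $R=\infty$ otherwise. The law of $R$ does not depend on $U$. Set
$$
z^*=\inf\{z\ge0:\mathbb P(R>z)\le p\}\in[0,\infty].
$$

**Theorem 1.** *The rule $\hat x(m,z^*)$ is safe on $\mathcal M_A$ for all $n$, $m$ and $p$. If $m$ is admissible, its price is at most $O(D_m)$ at every $U\in\mathcal M_A$. If moreover $b/a\to c$, then*
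$$
\pi_s(\hat x(m,z^*);U)\le(1+c)\mu L_ma_m+\frac{\sigma v}2\,\frac{L_m^2}m+(1-c)J_m+o(D_m). \tag{3}
$$

In the rest of this section $m$ is admissible, and we drop it from $L_m$, $J_m$ and $D_m$. Note that $D=o(L)$, and that $a_m$ and $1/m$ are both $o(\min(D,1))$.

By the Rényi representation, the variables $\Delta_i=i(E_{i,n}-E_{i+1,n})$, with $E_{n+1,n}=0$, are independent standard exponentials. Also $E_*=\sum_{i>m}\Delta_i/i$. Hence, for fixed real $y$,
$$
\log\mathbb Ee^{yE_*}=yt_m+O(1/m). \tag{4}
$$
Lemma 10 of Gösgens, van Parys and Zwart (2026) states that, for all large $i$, all $n\ge i$ and all $y\in[4/i,1)$,
$$
\mathbb P\big(|E_{i,n}-\log(n/i)|>y\big)\le2e^{-iy^2/32}. \tag{5}
$$

**Lemma 1.** *Fix $\eta\in(0,1)$ and let $\mathcal G=\{|E_{i,n}-\log(n/i)|\le\eta\text{ for }\eta m\le i\le m+1\}$. For large $n$ we have $\mathbb P(\mathcal G^c)\le e^{-\eta^3m/64}$. Moreover, there are deterministic $e_i\in[0,C]$ with $\sum w_ie_i\le C\eta$ such that, on $\mathcal G$,*
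$$
|a(t)/a_m-(i/m)^\beta|\le e_i\qquad(E_{i+1,n}\le t\le E_{i,n},\ i\le m).
$$
*The constant $C$ does not depend on $\eta$.*

*Proof.* The probability bound follows from (5) and a union bound. For $i\ge\eta m$, the uniform convergence theorem allows $e_i=C\eta$. For $i<\eta m$ we have $a(t)\le a(t_m-2)=O(a_m)$, so $e_i=C$ will do. These indices have total weight at most $K(0)\eta$. ∎

For use in Section 4, the next two lemmas also cover the *perturbed case*. This means that $K\equiv1$ and $\log U=\log U_0+o(A)$ for some $U_0\in\mathcal M_A$, with $b$ referring to $U_0$. On $\mathcal G$, replacing $U$ by $U_0$ changes $\log\hat x(m,z)$ by a deterministically bounded $o(La_m)$, provided $z=O(L)$. The same holds for $\log x_p$, and for $\log X_0$ if $E_0>E_*$. Off $\mathcal G$ these changes are $O(L)$, because $\log U-\log U_0$ is bounded.

**Lemma 2.** *Fix $\varepsilon>0$ and let*
$$
z=L+J+\mu La_m+\frac{vL^2}{2m}+\varepsilon D. \tag{6}
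$$
*Then $\mathbb P(R>z)\le(1-1/m)p$ for large $n$. In the perturbed case, the same bound holds for $\mathbb P_U(X_0>\hat x(m,z))$.*

*Proof.* Both events lie in the union of
$$
\{E_*<\tau_0\},\qquad \mathcal G^c\cap\{E_0>E_*\},\qquad \mathcal G\cap\Big\{E_0>E_*,\ \int_{E_*}^{E_0}(1+a)>zS-o(D)\Big\}.
$$
The first has probability $\mathbb P(\mathrm{Bin}(n,e^{-\tau_0})\le m)$. This is exponentially small in $n$, and hence $o(p/m)$. By Cauchy–Schwarz and (4), the second has probability
$$
\mathbb E[e^{-E_*};\mathcal G^c]=O\big(pe^L\,\mathbb P(\mathcal G^c)^{1/2}\big)=o(p/m).
$$

On the third event, $\int_{E_*}^{E_0}a\le O(a_m)+J+a_m(E_0-\ell)_+$. Put $\bar a_i=a_m((i/m)^\beta+e_i)$. Lemma 1 then gives
$$
E_0-\ell+a_m(E_0-\ell)_+>\Xi:=E_*-\ell-J-o(D)+z\sum_{i\le m}w_i(1-\bar a_i)\Delta_i .
$$
Given the sample, this inequality has probability at most $pe^{-\Xi}$ if $\Xi\le0$, and $pe^{-\Xi/(1+a_m)}$ if $\Xi>0$. Since $x^q\le qx+1-q$ for $q\in(0,1)$, both are at most $p(e^{-\Xi}+a_m)$.

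Now use independence, (4) and $\log(1+x)\ge x-x^2/2$. Since $z\sim L$ and $\sum w_i(i/m)^\beta\to\mu$,
$$
\log\mathbb Ee^{-\Xi}\le L+J-z+z\sum w_i\bar a_i+\frac{vz^2}{2m}+o(D)\le-(\varepsilon-C\eta-o(1))D .
$$
For small $\eta$, the total probability is thus at most $p(e^{-\varepsilon D/2}+a_m+o(1/m))$. The claim follows because $a_m+1/m=o(\min(D,1))$. ∎

**Lemma 3.** *Let $s>0$ and $z=L+O(D)$. For $U\in\mathcal M_A$, and in the perturbed case, $\pi_s(\hat x(m,z);U)\le O(D)$. If $b/a\to c$, then*
$$
\pi_s(\hat x(m,z);U)\le z-L+c\mu La_m-cJ+\frac{\nu vL^2}{2m}+o(D).
$$

*Proof.* Let $\zeta=\alpha\log(\hat x(m,z)/x_p)$, so that $\pi_s=\nu^{-1}\log\mathbb Ee^{\nu\zeta}$. Suppose that $b/a\to c$. On $\mathcal G$, Lemma 1 gives
$$
\zeta\le\bar\zeta:=E_*-\ell-cJ+o(D)+\sum_{i\le m}x_i\Delta_i,\qquad x_i=zw_i\big(1+a_m(c(i/m)^\beta+e_i+o(1))\big).
$$
The coefficients are deterministic and satisfy
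$$
\max x_i\to0,\qquad \sum x_i\le z+c\mu La_m+(C\eta+o(1))D,\qquad \sum x_i^2\le(1+o(1))vL^2/m .
$$
By independence and (4),
$$
\nu^{-1}\log\mathbb Ee^{\nu\bar\zeta}=-L-cJ+\sum x_i+\big(\tfrac\nu2+o(1)\big)\sum x_i^2+o(D).
$$
This is $O(D)$, and it is at most the claimed bound plus $C\eta D$. If $b/a$ does not converge, the same computation with $|b|\le a$ gives $O(D)$.

It remains to control $\mathcal G^c$. The function $\alpha\psi$ is the sum of the bounded non-decreasing function $\alpha\psi(\min(t,\tau_0))$ and a $2$-Lipschitz function. Since $iw_i\le1$, we always have
$$
\zeta\le2(E_*-t_m)_++2z\sum w_i\Delta_i+O(L).
$$
Thus $\mathbb Ee^{2\nu\zeta}\le e^{O(L)}$, and Cauchy–Schwarz gives $\mathbb E[e^{\nu\zeta};\mathcal G^c]\le e^{O(L)-\eta^3m/128}$. Adding this to $\mathbb Ee^{\nu\bar\zeta}=e^{O(D)}$ changes its logarithm by $o(1/m)$. Finally let $\eta\downarrow0$. ∎

*Proof of Theorem 1.* Suppose that $E_*\ge\tau_0$ and $X_0>\hat x(m,z)$. Then $E_0>E_*$ and
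$$
\int_{E_*}^{E_0}(1+a)\ge\alpha\log\frac{X_0}{X_{m+1,n}}>z\alpha H_m\ge zS .
$$
So failure implies $R>z$, which proves safety.

By Lemma 2, $z^*$ is eventually at most (6). The rule increases with $z$, so Lemma 3 and $\varepsilon\downarrow0$ give the price bounds for $s>0$. Letting $s\downarrow0$ gives them for $s=0$. ∎

## 3 The exact price

**Theorem 2.** *Fix a tolerance $A$ and $s\ge0$, and let $\Pi_n$ be as in (2).*

1. *If $\hat x_n$ is safe on $\mathcal M_A$ for all large $n$, then $\pi_s(\hat x_n;U)\ge(1-o(1))\Pi_n$ at every interior $U$.*
2. *There are rules $\hat x_n$, depending only on $A$, $p$ and $s$, that are safe on $\mathcal M_A$ for every $n$ and satisfy $\pi_s(\hat x_n;U)\sim\Pi_n$ at every interior $U$.*

### 3.1 A change of measure

We make the tail heavier by lowering its hazard rate. For measurable $g:[0,\infty)\to[0,1/2]$, define
$$
\Lambda(t)=\int_0^t(1-g),\qquad U_g(e^{\Lambda(t)})=U(e^t).
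$$
Under $\mathbb P_g$, let the $E_i$ be independent with hazard rate $1-g$. Then $X_i=U(e^{E_i})$ has tail quantile function $U_g$. We use the entropy inequality
$$
\mathbb E_{\mathbb Q}Z\le\mathrm{KL}(\mathbb Q\|\mathbb P)+\log\mathbb E_{\mathbb P}e^Z, \tag{7}
$$
which follows from Jensen's inequality for any $Z$ that is bounded on one side.

**Lemma 4.** *Let $0<\tau\le\ell$, $\delta\le1/2$ and $\varepsilon\ge0$. Suppose that:*

- *$\psi$ is locally absolutely continuous with $|\alpha\psi'-1|\le\delta$ on $[\tau,\infty)$;*
- *$\alpha(\psi(\tau)-\psi(t))\le(1+\varepsilon)(\tau-t)$ for $0\le t\le\tau$;*
- *$0\le g\le\delta$, and $g=0$ on $[0,\tau)$.*

*Put $V=\frac n{1-\delta}\int_0^\infty g^2e^{-\Lambda}$. Then every rule that is safe at $U_g$ satisfies*
$$
\pi_s(\hat x;U)\ge(1-\delta)\int_0^\ell g-\frac V{2\sigma}-3\delta(1+V)-\varepsilon(V+pe^\tau).
$$

*Proof.* The divergence between laws with hazard rates $h_1$ and $h_2$ is the integral of $h_1\log(h_1/h_2)-h_1+h_2$ against the first survival function. This integrand is at most $(h_1-h_2)^2/(2\min(h_1,h_2))$. Put $q=\nu/\sigma$ and $\mathbb Q=\mathbb P_{qg}$. For the laws of $(E_1,\dots,E_n)$ we obtain
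$$
\mathrm{KL}(\mathbb Q\|\mathbb P_0)\le q^2V/2,\qquad \mathrm{KL}(\mathbb Q\|\mathbb P_g)\le(1-q)^2V/2. \tag{8}
$$

Let $T=-\log(1-F(\hat x))$, with $F$ corresponding to $U$. Then $X_0>\hat x$ if and only if $E_0>T$. Safety at $U_g$ therefore says that $\mathbb E_ge^{-\Lambda(T)}\le p$. In particular, $\mathbb E_ge^{-T}\le p$. Applying (7) to $\ell-\Lambda(T)$ and to $(y-T)_+$ gives
$$
\mathbb E_{\mathbb Q}\Lambda(T)\ge\ell-(1-q)^2V/2,\qquad \mathbb E_{\mathbb Q}(y-T)_+\le V+pe^y .
$$
Since $\Lambda(T)\le T-\int_0^\ell g+\delta(\ell-T)_+$, it follows that
$$
\mathbb E_{\mathbb Q}(T-\ell)\ge\int_0^\ell g-(1-q)^2V/2-\delta(1+V).
$$

We have $\hat x\ge U(e^T)$. Hence $\zeta=\alpha\log(\hat x/x_p)$ satisfies
$$
\zeta\ge(1-\delta)(T-\ell)-2\delta(\ell-T)_+-\varepsilon(\tau-T)_+ .
$$
Taking expectations,
$$
\mathbb E_{\mathbb Q}\zeta\ge(1-\delta)\int_0^\ell g-(1-q)^2V/2-3\delta(1+V)-\varepsilon(V+pe^\tau).
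$$
For $s=0$ this is the claim. For $s>0$, (7) and (8) give $\pi_s\ge\mathbb E_{\mathbb Q}\zeta-q^2V/(2\nu)$. It remains to note that $(1-q)^2+q^2/\nu=1/\sigma$. ∎

For a fixed $U$ with $\alpha\psi'\to1$, one can take $\varepsilon\to0$ as $\tau\to\infty$. Indeed, for large $t$ the bound on $\psi'$ applies, and for bounded $t$ we use $\psi\ge0$ and $\alpha\psi(\tau)\sim\tau$.

### 3.2 Proof of Theorem 2

Fix an interior $U$ and write $d=1+c>0$. For $\beta>0$, put
$$
u_*=\Big(\frac\sigma{rd}\Big)^{1-r},\qquad \vartheta_*=du_*^\beta=d^{1-r}(\sigma/r)^r .
$$
Then $\vartheta_*u_*=\sigma/r$, and the coefficient of $L_ka_k$ in (2) is $\vartheta_*/(1+r)$.

**Lower bound.** Fix $\vartheta>0$, with $\vartheta<d$ if $\beta=0$, and let $\theta=\vartheta a_k$. On $[\tau_0,\infty)$ define
$$
g_\pm=1-\frac{(1-\theta)(1+b)}{1\pm a},
$$
so that $g_-\le\theta\le g_+$. Let
$$
g=\begin{cases}0&\text{on }[0,\tau_0),\\ \max(g_-,0)&\text{on }[\tau_0,t_k+\sqrt{L_k}),\\ g_+&\text{on }[t_k+\sqrt{L_k},\infty).\end{cases}
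$$
This changes the distribution as little as possible where the data are informative, and as much as possible beyond.

We first show that $g$ vanishes below $\tau=t_k-M$ for a constant $M\geq 0$. Note that $g_->0$ exactly when $\theta(1+b)>a+b$, and that $\inf(a+b)/a>0$. If $\beta>0$, then $a(t_k-M)/a_k\to e^{\beta M}$, so a large $M$ works. If $\beta=0$, then $(a+b)/(1+b)\ge\vartheta a$ outside a bounded interval, and on that interval it is bounded away from zero. So $M=0$ works. On $[\tau,\infty)$, both $g$ and $|b|$ are at most some $\delta=O(a_k)$.

Next, $U_g\in\mathcal M_A$, with tail index $(1-\theta)\alpha$. Indeed, put $\psi_g(t)=\log U_g(e^t)$. Since $g_-\le g\le g_+$ and $\Lambda(t)\le t$, for $t\ge\tau_0$ we have
$$
\big|(1-\theta)\alpha\psi_g'(\Lambda(t))-1\big|=\Big|\frac{(1-\theta)(1+b(t))}{1-g(t)}-1\Big|\le a(t)\le a(\Lambda(t)).
$$

Uniformly on $[t_k,\infty)$ we have $g_+=\theta+(1-c)a+o(a_k)$. Therefore
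$$
\int_0^\ell g\ge(\vartheta-o(1))L_ka_k+(1-c)J_k. \tag{9}
$$
To evaluate $V$, substitute $t=t_k-\log u$ with $0<u\le e^M$. The measure $ne^{-\Lambda(t)}dt$ becomes $ke^{t-\Lambda(t)}du$, and $1\le e^{t-\Lambda(t)}\le(e^M/u)^\delta$. Also $g/a_k\to(\vartheta-du^\beta)_+$ for fixed $u$. Dominated convergence gives
$$
\frac V{ka_k^2}\longrightarrow I(\vartheta):=\int_0^\infty(\vartheta-du^\beta)_+^2\,du. \tag{10}
$$
Since $ka_k^2\sim L_ka_k$ and $pe^\tau\le1/k=o(a_k)$, Lemma 4 yields
$$
\pi_s(\hat x_n;U)\ge\Big(\vartheta-\frac{I(\vartheta)}{2\sigma}-o(1)\Big)L_ka_k+(1-c)J_k .
$$
If $\beta=0$, then $I(\vartheta)=0$ and we let $\vartheta\uparrow d$. If $\beta>0$, take $\vartheta=\vartheta_*$. Then $I(\vartheta_*)=2r^2\vartheta_*^2u_*/(1+r)$, and the bracket tends to $\vartheta_*/(1+r)$. This proves the first part.

**Upper bound.** For the finitely many $n$ at which the following constructions are undefined, take $\hat x=\infty$.

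If $\beta=0$, take $K\equiv1$. Let $m/k\to\infty$ so slowly that $m$ is admissible, $a_m\sim a_k$ and $L_m\sim L_k$. Then $J_m-J_k$ and $L_m^2/m$ are $o(L_ka_k)$. So (3) gives the bound $(1+o(1))\Pi_n$.

If $\beta>0$, take $K(u)=(1-u^\beta)/r$. For this kernel $\mu=(1-r)/(1+r)$ and $v=2/(1+r)$. For $m\sim u_*k$, (1) and (3) bound the price by $L_ka_k$ times
$$
d\mu u_*^\beta+\frac{\sigma v}{2u_*}+o(1)=\frac{(1-r)\vartheta_*+r\vartheta_*}{1+r}+o(1),
$$
as required.

Only $u_*$ depends on $U$. We estimate it from the pilot sample of Appendix A, in the notation used there. With $j=\lceil\sqrt{\log N}\rceil$, replace $\sigma$ by $1+s\hat\gamma_j$ and $c$ by $\hat d_j/(\chi(\beta)a(j))$. Call the result $\hat u$. Let $\hat m$ be a point of $\mathcal I_n$ nearest to $\hat uk$, or $\min\mathcal I_n$ if $\hat u$ is undefined. Apply the rule of Theorem 1, with $m=\hat m$, to the remaining observations.

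This rule is safe conditionally on the pilot, and hence safe. Since $a(j)\gg N^{-1/4}$, Lemmas 5 and 6 give $\hat m\sim u_*k$ on $\mathcal E_n$. Lemma 6 then gives the price bound. ∎

### 3.3 The Hill estimator and confidence bounds

**Corollary 1.** *Let $\beta>0$ and let $U$ be interior. For $K\equiv1$ and $m\sim(\sigma/(2rd))^{1-r}k$,*
$$
\limsup\frac{\pi_s(\hat x(m,z^*);U)}{\Pi_n}\le(1+r)2^{-r}\le\frac2{e\log2}<1.062 .
$$

*Proof.* Insert $\mu=1-r$ and $v=1$ in (3), and maximize over $r$. ∎

A common route to safety is to take an upper confidence bound for $x_{p_1}$ with error probability $p_2$, where $p_1,p_2\le p$. Every such bound that is valid on $\mathcal M_A$ satisfies the hypothesis of the next result.

**Proposition 1.** *Let $A(t)=Bt^{-\beta}$ with $\beta>0$. Suppose that $\mathbb P_{\tilde U}(\hat x_n<\tilde U(1/p))\le p$ for all $\tilde U\in\mathcal M_A$. Then, at every interior $U$,*
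$$
\pi_0(\hat x_n;U)\gtrsim\ell(\ell/n)^{\beta/(2\beta+1)} .
$$

*Proof.* Let $m=\lceil n(\ell/n)^{1/(2\beta+1)}\rceil$, so that $ma_m^2\asymp\ell\asymp L_m$. Construct $g$ as above, with $m$ in place of $k$. By (10) and (8) with $q=0$, a small $\vartheta$ gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_g)\le\ell/4$.

Apply (7) to $\ell\,\mathbb 1\{\hat x_n<U_g(1/p)\}$. This shows that $\mathbb P_0(\hat x_n<U_g(1/p))\le1/4+(\log2)/\ell$. Moreover, $\Lambda^{-1}(\ell)\ge\ell+\int_0^\ell g$. By (9), $\zeta=\alpha\log(\hat x_n/x_p)$ therefore satisfies $\zeta\gtrsim\ell a_m$ with probability at least $1/2$.

Finally, $\zeta\ge-2\ell$ always holds for large $n$, and $\mathbb P_0(\zeta<0)\le p\ll a_m$. Hence $\mathbb E_0\zeta\gtrsim\ell a_m$. ∎

## 4 Unknown tolerance

The *Hall class* $\mathcal H$ consists of all $U$ with
$$
U(t)=c_0t^{1/\alpha}\big(1+c_1t^{-\beta}+o(t^{-\beta})\big)
$$
for some $c_0,\alpha,\beta>0$ and $c_1\ne0$. No continuity is assumed, and $r=\beta/(\beta+1)$ now depends on $U$. We call $U$ *normalized regularly varying* if $\psi$ is eventually differentiable and $\alpha\psi'\to1$.

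**Theorem 3.**

1. *There are rules depending only on $n$ and $p$ that are eventually safe at every $U\in\mathcal H$ and satisfy $\pi_s(\hat x_n;U)\le O(\ell(\ell/n)^r)$ for every $s\geq 0$.*
2. *If $\hat x_n$ is eventually safe at every $U\in\mathcal H$, then for a dense set of $\beta>0$ there is a $U\in\mathcal H$ with this $\beta$ and $\pi_0(\hat x_n;U)\gtrsim\ell(\ell/n)^r$.*
3. *If $np\to0$ and $\hat x_n$ is eventually safe at every normalized regularly varying $U$, then $\pi_0(\hat x_n;U)\gtrsim\log(1/(np))$ for some such $U$.*

*Proof.* **The rule.** In the notation of Appendix A, let $j$ be the largest even integer in $[2,\frac14\log N]$ with $|\hat d_j|\ge N^{-1/8}$. Put
$$
\hat\beta=\frac2j\log\Big|\frac{\hat d_{j/2}}{\hat d_j}\Big|,\qquad \hat a(t)=\frac{|\hat d_j|}{\chi(\hat\beta)}\,e^{-\hat\beta(t-j)} .
$$
Let $\hat m$ be the least $m\in\mathcal I_n$ with $m\hat a(t_m)\ge L_m$, or $\min\mathcal I_n$ if this is undefined. On the remaining observations, use $K\equiv1$, $m=\hat m$ and
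$$
z=L_m(1+2L_m/m),
$$
with $L_m$ computed for their sample size. This is Weissman's estimator with a rescaled Hill estimator.

Every $U\in\mathcal H$ falls under the perturbed case, with $A(t)=\alpha\beta|c_1|t^{-\beta}$, a large $\tau_0$, and $c=\pm1$. On $\mathcal E_n$, Lemma 5 shows that even integers near a small multiple of $\log N$ pass the test that defines $j$. Hence $j\asymp\log N$.

The test also forces $a(j/2)\ge a(j)\gg N^{-1/4}$. So $|\hat d_i|\sim\chi(\beta)a(i)$ for $i\in\{j/2,j\}$. It follows that $\hat\beta=\beta+o(1/\log N)$, and that $\hat a\sim a$ uniformly on $[0,2\log N]$. This interval contains $t_m$ for all $m\in\mathcal I_n$. Therefore $\hat m\sim k$ on $\mathcal E_n$.

For $m\sim k$ we have $a_m\sim L_m/m$, $J_m=o(D_m)$, $\mu<1$ and $v=1$. So $z$ eventually exceeds (6) with $\varepsilon=1/5$. By Lemma 2, the failure probability is eventually at most $(1-1/n)p+\mathbb P(\mathcal E_n^c)\le p$. Lemmas 3 and 6 bound the price by $O(L_ka_k)=O(\ell(\ell/n)^r)$.

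**From pointwise to uniform safety.** Fix $\omega\ge0$. Consider the Banach space of pairs $(\alpha,h)$ with norm $|\alpha|+\|h\|_\infty$. Here $h$ is continuous on $[0,\infty)$ and has a finite limit, which is required to be zero if $\omega=0$. Let $\log X$ have hazard rate
$$
\lambda(y)=\alpha+e^{-\omega y}h(y).
$$
We work in an arbitrarily small closed ball around $(1,\frac12)$ if $\omega>0$, and around $(1,0)$ if $\omega=0$. On it, $\frac12\le\lambda\le2$. Integrating the hazard rate shows that $U\in\mathcal H$, with $\beta=\omega/\alpha$, in the first case. In the second case $U$ is normalized regularly varying.

By Scheffé's lemma, each failure probability is continuous in $(\alpha,h)$. The sets on which $\hat x_n$ is safe for all $n\ge n_0$ are therefore closed, and they cover the ball. By Baire's theorem, one of them contains a ball of some radius $2\varepsilon_0$. Let $(\alpha,h)$ be its centre, with quantile function $U$.

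**Part 2.** Take $\omega>0$ and a small constant $u>0$. Set
$$
m=un(\ell/n)^{1-r},\qquad\tau=\log(n/m),\qquad\theta=\varepsilon_0e^{-\omega\psi(\tau)}\asymp u^\beta(\ell/n)^r .
$$
The hazard rate $\lambda(y)-(\theta-\varepsilon_0e^{-\omega y})_+$ corresponds to the pair $(\alpha-\theta,\,h+\min(\theta e^{\omega y},\varepsilon_0))$, which lies in that ball for large $n$. Its quantile function is $U_g$, where
$$
g(t)=\frac{(\theta-\varepsilon_0e^{-\omega\psi(t)})_+}{\lambda(\psi(t))} .
$$
This $g$ vanishes below $\tau$, is at most $2\theta$, and satisfies $g\gtrsim\theta$ beyond $\tau+1$.

Lemma 4 applies with $\delta=O(\theta)$, $\ell-\tau\asymp\ell$ and $V\lesssim m\theta^2\asymp u^{1+\beta}\theta\ell$. It gives
$$
\pi_0\ge\big(C^{-1}-Cu^{1+\beta}-o(1)\big)\theta\ell ,
$$
with $C$ independent of $u$. A small $u$ gives the claimed bound, and $\beta$ is as close to $\omega$ as we wish.

**Part 3.** Take $\omega=0$, $\tau=\log n$ and a small fixed $\theta>0$. Use the hazard rate $\lambda(y)-\theta\min((y-\psi(\tau))_+,1)$, whose pair lies within $2\theta$ of the centre. Lemma 4 applies with $\delta=1/2$ and $V=O(1)$. It gives $\pi_0\ge C^{-1}(\ell-\log n)-O(1)$. ∎

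## 5 Light and bounded tails

Fix $B,\beta,\tau_0>0$ and $\Gamma,\kappa\ge1$, and let $p=n^{-\kappa}$. Write $Q(t)=U(e^t)$. Let $\mathcal D$ be the class of $U$ for which, on $[\tau_0,\infty)$, the derivative $Q'$ is positive and locally absolutely continuous, and
$$
|Q''(t)/Q'(t)-\gamma|\le Be^{-\beta t}\quad\text{a.e., for some }\gamma\in[-\Gamma,\Gamma].
$$
This is von Mises' condition, with a rate, for extreme value index $\gamma$. Put $h_\gamma(y)=\int_0^ye^{\gamma u}du$. The generalized Pareto distribution $Q=1+h_\gamma$ belongs to $\mathcal D$. Define
$$
\gamma_*=-\frac\beta{\kappa(2\beta+1)-1}\in[-\tfrac12,0),
$$
$$
\Omega_n(\gamma)=\begin{cases}
n^{\kappa\gamma-r}(\log n)^{1+r},&\gamma>0,\\
n^{-r}(\log n)^{2+2r},&\gamma=0,\\
n^{-(\beta-\gamma)(1+\kappa\gamma)/(1+\beta+\gamma)},&\gamma_*<\gamma<0,\\
(\log n/n)^{(\beta-\gamma)/(2\beta+1)},&-\frac12<\gamma<\gamma_* .
\end{cases}
$$

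**Theorem 4.** *There are rules, safe on $\mathcal D$ for every $n$, such that $\mathbb E_U\hat x_n-x_p\le O(\Omega_n(\gamma))$ at every $U\in\mathcal D$ with index $\gamma\in(-\frac12,\Gamma)\setminus\{\gamma_*\}$. Conversely, all rules that are safe on $\mathcal D$ satisfy $\mathbb E_U\hat x_n-x_p\gtrsim\Omega_n(\gamma)$ at the generalized Pareto distribution with such an index.*

*Proof.* Let $n'=\lfloor n/2\rfloor$ and $\bar m=\lceil n(\log n/n)^{1/(2\beta+1)}\rceil$. For integers $n^r\le m\le\bar m$ we use, in this proof only,
$$
t=\log\frac{n'}{4m},\quad L=\ell-t,\quad a=e^{-\beta t},\quad\varrho=\sqrt{\frac{\log n}m},\quad W=W_\gamma(L)=\int_0^Lye^{\gamma(y-L)}dy .
$$
Uniformly in $m$ and in bounded $\gamma$, we have $L\asymp\log n$, $a\lesssim\varrho$ and $W\gtrsim L$. For fixed $\gamma$, the order of $W$ is $L$, $L^2$ or $e^{-\gamma L}$, according as $\gamma$ is positive, zero or negative.

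In the four cases of $\Omega_n$, let $m_*$ be, up to rounding,
$$
n^r(\log n)^{1-r},\qquad n^r(\log n)^{2-2r},\qquad n^{1-(1+\kappa\gamma)/(1+\beta+\gamma)},\qquad\bar m .
$$
Substitution shows that $m_*$ is in the allowed range and that $\Omega_n\asymp e^{\gamma\ell}Wa$ at $m=m_*$. At this $m$:

- if $\gamma>\gamma_*$, then $Wa\asymp W^2/m\asymp ma^2$, and this tends to zero polynomially;
- if $\gamma<\gamma_*$, then $a\asymp\varrho$, and $Wa$ grows polynomially.

**The rule.** From a sample of size $n'$, form the estimators of Pickands (1975),
$$
\hat\gamma=\log_2\frac{X_{m,n'}-X_{2m,n'}}{X_{2m,n'}-X_{4m,n'}},\qquad\hat\sigma=\frac{X_{2m,n'}-X_{4m,n'}}{h_{\hat\gamma}(\log2)} .
$$
Here $\hat\gamma$ is truncated to $[-2\Gamma,2\Gamma]$, and set to $0$ if undefined. Define the margin
$$
M_\gamma(m)=\begin{cases}Wa+W^2/m&\text{if }W^2\le m/\log^2n,\\ W\varrho&\text{otherwise.}\end{cases}
$$
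In both branches $M_\gamma(m)\lesssim W\varrho$.

Let $\tilde\gamma$ be the estimate from the first $n'$ observations with $m=\lceil n^r\rceil$. Choose $m$ to minimize $M_{\tilde\gamma}(m)$, and call the minimum $M$. From the next $n'$ observations compute
$$
\hat x=X_{4m,n'}+\hat\sigma\big(h_{\hat\gamma}(L)+C_0Me^{\hat\gamma L}\big),
$$
where $C_0$ is a large constant.

**An expansion.** Implied constants in this step and the next are uniform over $\mathcal D$ and do not depend on $C_0$. For $j=0,1,2$, let $\epsilon_j=E_{2^{2-j}m,n'}-t-j\log2$. By the Rényi representation, $|\mathbb E\epsilon|$ and $\mathbb E|\epsilon|^2$ are $O(1/m)$.

Call a half-sample *good* if $|\epsilon|\le C_1\varrho$ for the value of $m$ used on it. By (5), for any $C_2$ we can choose $C_1$ so that both halves are good except with probability $n^{-C_2}$.

The definition of $\mathcal D$ gives $Q'(t+y)=Q'(t)e^{\gamma y}(1+O(a))$, uniformly in $y\ge-1$. On a good half-sample, the three order statistics, centred by $Q(t)$ and divided by $Q'(t)$, therefore equal $h_\gamma(j\log2+\epsilon_j)+O(a)$. The estimators are smooth functions of these three values. So
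$$
\Big(\frac{X_{4m,n'}-Q(t)}{Q'(t)},\ \frac{\hat\sigma}{Q'(t)}-1,\ \hat\gamma-\gamma\Big)=B_\gamma\epsilon+O(a+|\epsilon|^2)=O(\varrho)
$$
for a bounded deterministic matrix $B_\gamma$. In particular, $W_{\tilde\gamma}\sim W_\gamma$ uniformly in $m$ when the first half is good. We condition on a good first half.

Consider the function $(y_1,y_2,y_3)\mapsto e^{-\gamma L}(y_1+y_2h_{y_3}(L))$. Within distance $O(\varrho)$ of $(0,1,\gamma)$, its first derivatives are $O(W)$ and its second derivatives are $O(LW)=O(W^2)$. Moreover,
$$
x_p=Q(t)+Q'(t)h_\gamma(L)(1+O(a)),\qquad Q'(\ell)=Q'(t)e^{\gamma L}(1+O(a)).
$$
On a good second half, Taylor's formula thus gives two expansions of $\zeta=(\hat x-x_p)/Q'(\ell)$:
$$
\zeta=(1+o(1))C_0M+O(W\varrho), \tag{11}
$$
$$
\zeta=(1+o(1))C_0M+\xi\cdot\epsilon+O\big(Wa+W^2a^2+W^2|\epsilon|^2\big). \tag{12}
$$
The vector $\xi$ is deterministic, with $|\xi|=O(W)$. For $C_2\ge2$, Cauchy–Schwarz gives $|\mathbb E[\epsilon;\text{good}]|=O(1/m)$.

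**Safety.** Since $Q''/Q'$ is bounded, for $y$ in a fixed neighbourhood of zero,
$$
1-F(x_p+yQ'(\ell))\le p(1-y+Cy^2). \tag{13}
$$
Suppose that $M$ comes from the first branch. Then $W\varrho\to0$, so $\zeta\to0$ by (11). By (12) and (13),
$$
\mathbb E[1-F(\hat x);\text{good}]\le p\big(1-(1-o(1))C_0M+O(M)\big)\le p(1-M)
$$
for large $C_0$, and $M\ge1/n$.

In the second branch, (11) gives $\zeta\ge M\ge(\log n)^{-1/2}$ for large $C_0$. By (13) and monotonicity, $1-F(\hat x)\le p(1-1/n)$ on a good second half.

With $C_2\ge\kappa+1$, the rule is therefore safe on $\mathcal D$ for all $n$ beyond some $n_0$. For $n<n_0$ take $\hat x=\infty$.

**Cost.** Fix $U$, so that $Q'(\ell)\asymp e^{\gamma\ell}$. By (11) and (12), $\mathbb E[\zeta;\text{good}]=O(M)$. Also $M\le M_{\tilde\gamma}(m_*)\lesssim e^{-\gamma\ell}\Omega_n$.

For large $n$ we always have $\hat x\le n^CX_{\lceil n^r\rceil,n'}$. By (4), the second moment of this bound is at most $n^{C'}$, where $C'$ depends only on $\Gamma$ and $\kappa$. By Cauchy–Schwarz, the bad event contributes $o(e^{\gamma\ell}/n)$ once $C_2$ is large. This proves the upper bound.

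**Lower bound.** Let $f_\gamma$ be the density of $h_\gamma(E_0)$. At the point $h_\gamma(y)$, its score with respect to $\gamma$ is $(1+\gamma)W_\gamma(y)-y$. For $\gamma>-1/2$, the Fisher information is therefore locally bounded. The score is minimal at $y=\gamma^{-1}\log(1+\gamma)<2$, read as $1$ for $\gamma=0$, so it is at least $-2$. Hence $f_\gamma\le e^{2\theta}f_{\gamma+\theta}$ for $\theta>0$. For small $\theta$,
$$
\chi^2(f_\gamma\|f_{\gamma+\theta})\le(1+e^\theta)^2\int\big(\sqrt{f_\gamma}-\sqrt{f_{\gamma+\theta}}\big)^2\le C\theta^2 .
$$

Take $Q=1+h_\gamma$, a level $\tau\to\infty$, and $\theta=Be^{-\beta\tau}$. Define $Q_1(0)=1$ and $Q_1'(y)=e^{\gamma y+\theta(y-\tau)_+}$. The corresponding distribution $G$ lies in $\mathcal D$, with index $\gamma+\theta$. It agrees with $F$ below $Q(\tau)$, and its rescaled excesses have density $f_{\gamma+\theta}$. Thus
$$
n\chi^2(F\|G)\le\lambda:=Cne^{-\tau}\theta^2 .
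$$

The derivative of $\sqrt{1-G}$ at $Q_1(y)$ is $-e^{-y/2}/(2Q_1'(y))$. This increases to zero because $\gamma>-1/2$. So $\sqrt{1-G}$ is convex on $[1,\infty)$. We may assume that $\mathbb E_F\hat x<\infty$. Jensen's inequality, Cauchy–Schwarz and safety at $G$ give
$$
1-G(\mathbb E_F\hat x)\le\Big(\mathbb E_F\sqrt{1-G(\hat x)}\Big)^2\le\big(1+\chi^2(F\|G)\big)^n\,\mathbb E_G[1-G(\hat x)]\le e^\lambda p .
$$
If $\ell-\lambda>\tau$, it follows that
$$
\mathbb E_F\hat x-x_p\ge Q_1(\ell-\lambda)-Q(\ell)\ge\theta\int_\tau^{\ell-\lambda}(y-\tau)e^{\gamma y}dy-\int_{\ell-\lambda}^\ell e^{\gamma y}dy .
$$

Choose $ne^{-\tau}=um_*$ with a small constant $u>0$. Then $\lambda\asymp u^{1+2\beta}m_*a^2$ and $\ell-\lambda-\tau\to\infty$. The first term is at least $C^{-1}u^{\beta+\max(-\gamma,0)}\Omega_n$, with $C$ independent of $u$.

If $\gamma>\gamma_*$, then $\lambda\to0$ and the second term is at most $Cu^{1+2\beta}\Omega_n$. If $\gamma<\gamma_*$, the second term is at most $Ce^{\gamma\ell}n^{Cu}$, which is $o(\Omega_n)$ for small $u$. In both cases the first term dominates when $u$ is small. ∎

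## Appendix A Pilot estimates

Let $n_1=\lceil\sqrt{n\ell}\,\rceil$ and $N=n_1/\ell$, so that $n_1=o(n)$ and $N\to\infty$. The pilot sample consists of the first $n_1$ observations. For integers $j\ge1$, define from it
$$
\hat\psi_j=\log X_{\lceil n_1e^{-j}\rceil,n_1},\qquad\hat\gamma_j=\hat\psi_{j+1}-\hat\psi_j,\qquad\hat d_j=1-\frac{\hat\gamma_{j+1}}{\hat\gamma_j} .
$$
Put $\chi(\beta)=(1-e^{-\beta})^2/\beta$, and let $\mathcal I_n$ be the set of integers in $[\ell\log N,\,n/\log N]$.

Every sequence $m\in\mathcal I_n$ is admissible. Asymptotic bounds that hold along all such sequences hold uniformly on $\mathcal I_n$. In particular, the bounds $O(D_m)$ of Section 2 are uniformly $o(\ell)$. Replacing $n$ by $n-n_1$ changes $L_m$ and $a_m$ by factors $1+o(1)$.

**Lemma 5.** *Let $\beta>0$ and $\log U=\log U_0+o(A)$, where $U_0\in\mathcal M_A$ and $b/a\to c$. There are pilot events $\mathcal E_n$ with $-\log\mathbb P(\mathcal E_n^c)\gg\ell$ such that, uniformly on $\mathcal E_n$ and in $\sqrt{\log N}\le j\le\frac14\log N$,*
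$$
\alpha\hat\gamma_j\to1,\qquad\hat d_j=(c\chi(\beta)+o(1))\,a(j)+O(N^{-1/4}).
$$

*Proof.* Let $\mathcal E_n$ be the event that $|E_{\lceil n_1e^{-j}\rceil,n_1}-j|\le2N^{-1/4}$ for all $1\le j\le\frac14\log N+2$. The ranks involved are at least $e^{-2}\ell N^{3/4}$. So (5) and a union bound give $-\log\mathbb P(\mathcal E_n^c)\gtrsim\ell N^{1/4}$.

On $\mathcal E_n$, the uniform convergence theorem gives
$$
\alpha\hat\gamma_j=1+\int_j^{j+1}b+o(a(j))+O(N^{-1/4})=1+\Big(c\,\frac{1-e^{-\beta}}\beta+o(1)\Big)a(j)+O(N^{-1/4}).
$$
The same holds for $j+1$. Since $a(j+1)\sim e^{-\beta}a(j)$, the claim follows. ∎

**Lemma 6.** *In the setting of Lemma 5, fix $u>0$. Then $\mathcal I_n$ eventually contains all integers in $[uk/2,2uk]$.*

*Let $\hat x_m$, $m\in\mathcal I_n$, be rules based on the remaining observations. Suppose that their prices at $U$ are eventually all at most $\ell$, and at most $(C_*+o(1))L_ka_k$ whenever $m\sim uk$, where $C_*>0$. If $\hat m\in\mathcal I_n$ is a function of the pilot and $\hat m\sim uk$ uniformly on $\mathcal E_n$, then*
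$$
\pi_s(\hat x_{\hat m};U)\le(C_*+o(1))L_ka_k .
$$

*Proof.* We have $k/L_k\sim1/a_k$ and $1\le\ell/L_k\le1+\log(n/k)$. Hence $k/\ell=(n/k)^{\beta+o(1)}$. The product of $k/\ell$ and $n/k$ is asymptotic to $N^2$, so each exceeds a positive power of $N$. This proves the first claim.

For the second claim, condition on the pilot. If $s>0$,
$$
e^{\nu\pi_s(\hat x_{\hat m};U)}\le e^{\nu(C_*+o(1))L_ka_k}+e^{\nu\ell}\,\mathbb P(\mathcal E_n^c).
$$
The last term is $o(1/n)$, while $L_ka_k\ge1/n$. If $s=0$, the event $\mathcal E_n^c$ adds at most $\ell\,\mathbb P(\mathcal E_n^c)=o(1/n)$ to the price. ∎
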